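\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*, nosep}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{pbm}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Expansive operators with dense orbits]{Expansive operators with dense orbits on Fr\'echet spaces without continuous norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

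\begin{abstract}
We study which separable Fr\'echet spaces carry a (metrically) expansive operator. The space $\omega$ of all sequences is known to carry none. We prove that every exception has the form $Y\oplus\omega$, where $Y$ has a continuous norm. In fact, every other separable Fr\'echet space without continuous norm carries an invertible operator $T$ such that each non-zero vector is hypercyclic both for $T$ and for $T^{-1}$. This settles the invariant subset problem for all Fr\'echet spaces without continuous norm and answers a question raised by Menet in 2018. The construction also works for test functions and distributions. We then show that both behaviours occur among the spaces $Y\oplus\omega$ with $Y$ infinite-dimensional and nuclear, and that some nuclear Fr\'echet space carries no operator with the shadowing property, which solves a problem of Bernardes, Caraballo, Darji, F\'avaro, and Peris.
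\end{abstract}

\maketitle

\section{Introduction}

By an \textit{operator} we mean a continuous linear self-map $T$ of a Hausdorff locally convex space $X$ over $\KK=\RR$ or $\CC$. The oldest questions of linear dynamics concern dense orbits. A vector $x$ is \textit{hypercyclic} for $T$ if $\{T^nx : n\geq 0\}$ is dense. All non-zero vectors are hypercyclic precisely when $T$ has no closed invariant subset other than $\emptyset$, $\{0\}$ and $X$, and the \textit{invariant subset problem} asks which spaces carry such an operator.

A more recent line of research imports notions from hyperbolic dynamics. Let $X$ be a Fr\'echet space with a compatible translation-invariant metric $d$. An invertible operator $T$ is \textit{expansive} if there is $c>0$ such that each $x\neq 0$ satisfies $d(T^nx,0)\geq c$ for some $n\in\ZZ$. An operator, invertible or not, is \textit{positively expansive} if the same holds with $n\in\NN_0$. By homogeneity, these conditions say that there is a continuous seminorm $p$ with
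\begin{equation}\label{eq:exp}
	\sup_n p(T^nx)=\infty \quad\text{ for every } x\neq 0,
\end{equation}
where $n$ ranges over $\ZZ$ or $\NN_0$, respectively. An invertible operator $T$ has the \textit{shadowing property} if for every neighbourhood $V$ of $0$ there is another one $U$ such that, whenever $x_{n+1}-Tx_n\in U$ for all $n\in\ZZ$, some $x\in X$ satisfies $x_n-T^nx\in V$ for all $n\in\ZZ$. On a Banach space $2I$ has all these properties. This led Bernardes, Caraballo, Darji, F\'avaro, and Peris to ask:

\begin{question}[\textbf{\cite[Problems~A and~B]{BCDFP}}]\label{Q:AB}
	Is there, on each Fr\'echet space, an operator with the shadowing property? Is there an expansive operator?
\end{question}

The following is known about this question:
\begin{enumerate}[label=$\bullet$]
	\item \textbf{The space $\omega$.} If $X$ has a continuous norm, then $2I$ is positively expansive. In contrast, L\'opez-Mart\'inez and Menet \cite{LM} and, independently, Wu and Wang \cite{WW} proved that $\omega=\KK^{\NN}$ carries neither an expansive nor a positively expansive operator.
	
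	\item \textbf{Other spaces without continuous norm.} Expansive operators were built in \cite{LM} on $(\ell^p)^{\NN}$, on $(c_0)^{\NN}$, and on $Y\oplus\omega$ for Banach spaces $Y$ with a suitable complemented basic sequence. All of them are shifts. That paper ends by asking for which Banach or Fr\'echet spaces $Y$ the sum $Y\oplus\omega$ carries an expansive operator.
	
	\item \textbf{Shadowing.} Operators with the shadowing property exist on $H(\CC)$ and on $\omega$ by \cite{WW}, where the general question is left open.
\end{enumerate}

Our starting point is that the two subjects meet: an operator with no non-trivial closed invariant subset satisfies \eqref{eq:exp} for \textit{every} non-zero continuous seminorm, and so it is positively expansive in the strongest sense. Such operators were constructed by Read \cite{Read} on $\ell^1$, by Goli\'nski \cite{Go} on the space $s$ of rapidly decreasing sequences, and by Menet \cite{Me18} on $H(\CC)$ and many other Fr\'echet spaces with a basis and a continuous norm. Menet also proved that they never exist on $Y\oplus\omega$ when $Y$ has a continuous norm, and he asked about the remaining spaces:

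\begin{question}[\textbf{\cite[Problem~3]{Me18}}]\label{Q:Menet}
	Let $X$ be a Fr\'echet space with a Schauder basis, defined by increasing seminorms $(p_k)_{k\geq1}$ such that each $\ker p_{k+1}$ has infinite codimension in $\ker p_k$. Must every operator on $X$ have a non-trivial closed invariant subspace, or at least a non-trivial closed invariant subset?
\end{question}

The part about subspaces was answered in the negative by Goli\'nski and Przestacki \cite{GP} for $C^\infty(\RR)$, and then by Menet \cite{Me21} for all these spaces. To our knowledge, the part about subsets has not been decided for any of them.

In the second section we give a general construction of invertible operators whose non-zero orbits are all dense, both forwards and backwards. Forcing some powers of $T$ to approximate prescribed polynomials in $T$ is an idea of Read (see \cite{Read,GR}), and exploiting the kernels of the seminorms in such constructions goes back to \cite{GP,Me21}. Our argument takes place in the dual space, where a B\'ezout identity provides cyclicity. It needs no basis, and it controls the powers of $T$ even though the seminorms of a vector may grow arbitrarily fast.

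In the third section we deduce our main results (Theorems~\ref{The:main} and~\ref{The:expansive}):
\begin{enumerate}[label=$\bullet$]
	\item \textit{a separable Fr\'echet space without continuous norm carries an invertible operator $T$ for which every non-zero vector is hypercyclic, for $T$ and for $T^{-1}$, if and only if it is not isomorphic to a sum $Y\oplus\omega$ where $Y$ has a continuous norm;}
	
	\item \textit{every separable Fr\'echet space that is not isomorphic to such a sum carries an invertible positively expansive operator.}
\end{enumerate}
This answers Question~\ref{Q:Menet} completely. It also shows that, for separable spaces, the sums singled out in \cite{LM} are the only possible obstruction to expansivity.

In the fourth section we turn to these sums. We do not characterize all the spaces $Y$ for which $Y\oplus\omega$ carries an expansive operator, but we do so for the power series spaces $\Lambda_\infty(\alpha)$ such that $\alpha_{m+1}/\alpha_m$ has a finite or infinite limit. The same tools give a negative answer to the first part of Question~\ref{Q:AB}.

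\section{Invertible operators whose non-zero orbits are dense}

In this section $X$ is a sequentially complete Hausdorff locally convex space with dual $X^*$. A \textit{graded system} on $X$ is a countable family $(e_i,e_i^*)$ in $X\times X^*$ with $e_i^*(e_j)=\delta_{ij}$, together with \textit{levels} $\ell(i)\in\NN$ and numbers $0<\gamma_i\leq1$, such that:
\begin{enumerate}[label=(G\arabic*)]
	\item the vectors $e_i$ span a dense subspace, and the functionals $e_i^*$ separate points;
	
	\item for each $k\geq1$ there are infinitely many indices of level $k$, the set $\{e_i^* : \ell(i)=k\}$ is equicontinuous, and the set $\{\gamma_ie_i : \ell(i)=k\}$ is bounded;
	
	\item for each continuous seminorm $p$ there is $k(p)\in\NN$ such that $p(e_i)=0$ whenever $\ell(i)>k(p)$.
\end{enumerate}
Given such a system and a continuous seminorm $p$, we put
\[
r_k(x):=\sup_{\ell(i)\leq k}|e_i^*(x)| \quad\text{ and }\quad C_p:=\sup_i \gamma_i\,p(e_i).
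\]
Each $r_k$ is a continuous seminorm, and $C_p$ is finite.

We shall identify the span of the functionals $e_i^*$ with the ring $\cP:=\KK[t,t^{-1}]$ of Laurent polynomials, so that the adjoint of our operator $T$ becomes multiplication by $t$. Let $\cI:=\{g\in\cP : g(1)=0\}$. The construction rests on three remarks:
\begin{enumerate}[label=\arabic*.]
	\item A vector $x$ is hypercyclic as soon as the powers of $T$ approximate $I+g(T)$ for all $g\in\cI$ and the subspace $\{g(T)x : g\in\cI\}$ is dense.
	
	\item Both properties can be forced by making the first multiples of certain polynomials $\Pi_n$ into very small functionals.
	
	\item These requirements are compatible with continuity if further multiples of $\Pi_n$ climb slowly through the levels, since each seminorm sees finitely many levels.
\end{enumerate}

Let $\cP_d:=\lspan\{t^i : |i|\leq d\}$. We say that $\Pi\in\cP_d$ is \textit{full of degree $d$} if its coefficients at $t^d$ and $t^{-d}$ are non-zero. For $i,m\geq0$ put
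\[
\psi_i:=t^{-\lfloor i/2\rfloor}(t-1)^i \quad\text{ and }\quad V_m:=\lspan\{\psi_i : i<m\}.
\]
Then $V_m$ is spanned by the first $m$ terms of the list $1,t,t^{-1},t^2,t^{-2},\dots$, so that $V_{2d+1}=\cP_d$ and $\cP_dV_m\subset V_{m+2d}$. Looking at extreme exponents we get
\begin{equation}\label{eq:full}
	\Pi\psi_i\in V_{2d+i+1}\setminus V_{2d+i} \quad\text{ if $\Pi$ is full of degree $d$}.
\end{equation}
Since $\psi_i$ vanishes at $1$ to order exactly $i$, we also have
\begin{equation}\label{eq:band}
	g\psi_i\in\lspan\{\psi_j : i<j\leq i+2d\} \quad\text{ if } g\in\cI\cap\cP_d.
\end{equation}
Cyclicity will come from the following uniform B\'ezout identity:

\begin{prop}\label{Pro:Bezout}
	Let $\Pi$ and $\Pi'$ be full of degrees $d\leq d'$, with no common zero in $\CC\setminus\{0\}$, and let $\|\cdot\|$ be any norm on $\cP$. There is a constant $K$ such that, for all $f,h\in\cP_d$ with $h\neq0$, we can write
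	\[
	f=gh+\Pi u+\Pi'u' \quad\text{ with } g\in\cI\cap\cP_{d'+1} \text{ and } u,u'\in\cP_{d+1},
	\]
	where $\|g\|\,\|h\|+\|\Pi u\|+\|\Pi'u'\|\leq K\|f\|$.
\end{prop}
\begin{proof}
	By homogeneity we may assume that $\|h\|=1$. Put $D:=d+1$ and $H:=(t-1)h\in\cP_D$. We claim that the linear map
	\[
	\Phi_h:\cP_{d'}\times\cP_D\times\cP_D\longrightarrow\cP_{d'+D},\qquad \Phi_h(g_0,u,u'):=g_0H+\Pi u+\Pi'u',
	\]
	is onto. Cancelling extreme terms one at a time shows that $\cP=\cP_e+G\cP$ whenever $0\neq G\in\cP_e$. Let $f\in\cP_{d'+D}$. As $\Pi$ and $\Pi'$ are coprime in the principal ideal domain $\cP$, we have $f=A\Pi+B\Pi'$ for some $A,B\in\cP$. Write $A=u+A'H$ with $u\in\cP_D$, and $A'\Pi=g_0+A''\Pi'$ with $g_0\in\cP_{d'}$. Then $f=g_0H+\Pi u+\Pi'u'$, where $u':=A''H+B$. It follows that $\Pi'u'\in\cP_{d'+D}$, and hence $u'\in\cP_D$ because $\Pi'$ is full. This proves the claim.
	
	For fixed inner products on these finite-dimensional spaces, the right inverse $\Phi_h^*(\Phi_h\Phi_h^*)^{-1}$ depends continuously on $h$. It is therefore bounded on the unit sphere of $\cP_d$, and we conclude by taking $g:=(t-1)g_0$.
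\end{proof}

\begin{theorem}\label{The:graded}
	If $X$ has a graded system, then there is an invertible operator $T$ on $X$ such that every non-zero vector is hypercyclic for $T$ and for $T^{-1}$. If $X$ is moreover reflexive, then the adjoint $T^*$ has the same property on the strong dual of $X$.
\end{theorem}
\begin{proof}
	\textit{Step 1: a basis of $\cP$.} Let $d_0:=0$ and, for $n\geq0$,
	\[
	d_{n+1}:=d_n+(n+1)(2d_n+2),\qquad L_n:=4d_n+4,\qquad \cI_n:=\cI\cap\cP_{2d_n+2}.
	\]
	Note that $d_n\geq n$, and that the blocks $I_n:=\{2d_n,\dots,2d_{n+1}-1\}$ partition $\NN_0$ and have $(n+1)L_n$ elements.
	
	Let $\mathcal{Q}$ be the set of ordinary polynomials $q$ with rational (or Gaussian rational) coefficients such that $q(0)\neq0$ and $q(1)=1$. Choose a sequence $(q_j)_{j\geq1}$ in $\mathcal{Q}$, with $\deg q_j\leq j$, in which each element of $\mathcal{Q}$ appears infinitely often. Choose also a sequence $(\beta_j)_{j\geq0}$ in $\NN$ in which each positive integer appears infinitely often. Put $\Pi_0:=1$, $b_0:=1$ and
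	\begin{align*}
		\Pi_n&:=t^{d_n}-t^{-d_n}q_j, & b_n&:=1 && \text{if } n=3j\geq3,\\
		\Pi_n&:=t^{d_n}-t^{-d_n}, & b_n&:=\beta_j && \text{if } n=3j+1,\\
		\Pi_n&:=t^{d_n}-2t^{-d_n}, & b_n&:=\beta_j && \text{if } n=3j+2.
	\end{align*}
	Each $\Pi_n$ is full of degree $d_n$. The zeros of $\Pi_{3j+1}$ lie on the unit circle, while those of $\Pi_{3j+2}$ do not. For $m\in I_n$ define
	\[
	f_m:=\Pi_n\psi_{m-2d_n} \quad\text{ and }\quad \ell(m):=b_n+\Big\lfloor\frac{m-2d_n}{L_n}\Big\rfloor.
	\]
	By \eqref{eq:full}, the family $(f_m)_{m<M}$ is a basis of $V_M$ for each $M$. Hence $(f_m)_{m\geq0}$ is a basis of $\cP$, and we let $\|f\|$ be the sum of the moduli of the coordinates of $f$ in this basis. We record two facts:
	\begin{enumerate}[label=(\alph*)]
		\item If $m\in I_n$, $\ell(m)\leq n$ and $g\in\cI_n$, then $gf_m$ is a linear combination of elements $f_{m'}$ with $m'>m$ and $\ell(m')\leq\ell(m)+1$. Indeed, $\ell(m)\leq n$ implies that $m+L_n\in I_n$, and we can apply \eqref{eq:band} with $2d=L_n$.
		
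		\item If $u\in V_{L_n}$, then $\Pi_nu$ is a linear combination of elements $f_{m'}$ with $m'\geq2d_n$ and $\ell(m')=b_n$.
	\end{enumerate}
	Finally, fix a non-decreasing sequence of constants $K_n\geq1$ such that:
	\begin{enumerate}[label=$\bullet$]
		\item $\|gf_m\|\leq K_n\|g\|$ for all $g\in\cI_n$ and $m<2d_{n+1}$;
		
		\item $\|t^{d_n}\Pi_n\|\leq K_n$ and $\|t^{-d_n}\Pi_n\|\leq K_n$;
		
		\item if $n=3j+1$, Proposition~\ref{Pro:Bezout} holds for $\Pi_n$ and $\Pi_{n+1}$ with $K=K_n$.
	\end{enumerate}
	None of these choices depends on $X$.
	
	\medskip
	\textit{Step 2: the operator.} The block $I_{3j}$ contains indices of all the levels $1,\dots,3j+1$, so $\ell$ takes each value infinitely often. By (G2) we can thus enumerate the graded system as $(e_m,e_m^*)_{m\geq0}$ in such a way that $m$ has level $\ell(m)$. Define
	\[
	\eps_0:=1,\qquad \eps_{m+1}:=2^{-m}K_m^{-3}\Big(\sum_{i\leq m}\frac{1}{\gamma_i\eps_i}\Big)^{-1},\qquad v_m:=\frac{e_m}{\eps_m}.
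	\]
	The sequence $(\eps_m)$ is non-increasing, and each continuous seminorm $p$ satisfies
	\begin{equation}\label{eq:eps}
		\eps_{m+1}\sum_{i\leq m}p(v_i)\leq C_p2^{-m}K_m^{-3}.
	\end{equation}
	Put $\tau_n:=2^{1-2d_n}$. For $n\geq1$, taking $m=2d_n-1\geq n$ we obtain
	\begin{equation}\label{eq:eps2}
		\eps_{2d_n}\leq\tau_nK_n^{-3} \quad\text{ and }\quad \eps_{2d_n}\sum_{i<2d_n}p(v_i)\leq C_p\tau_nK_n^{-3}.
	\end{equation}
	Consider the bilinear form on $X\times\cP$ given by $\pair{x}{f_m}:=\eps_me_m^*(x)$. It is continuous in $x$, it separates the points of $X$, and $\pair{v_m}{f_{m'}}=\delta_{mm'}$. Fact (b) gives
	\begin{equation}\label{eq:start}
		|\pair{x}{\Pi_nu}|\leq\eps_{2d_n}\|\Pi_nu\|\,r_{b_n}(x) \quad\text{ for all } u\in V_{L_n}.
	\end{equation}
	
	We claim that, if $p$ is a continuous seminorm, $k=k(p)$, $n\geq k$ and $g\in\cI_n$, then
	\begin{equation}\label{eq:tail}
		\sum_{m\geq2d_n}|\pair{x}{gf_m}|\,p(v_m)\leq C_p\tau_nK_n^{-2}\|g\|\,r_{k+1}(x).
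	\end{equation}
	The terms with $\ell(m)>k$ vanish. Let $m\in I_{n'}$ with $n'\geq n$ and $\ell(m)\leq k$. Since $g\in\cI_{n'}$ and $k\leq n'$, fact (a) gives $|\pair{x}{gf_m}|\leq\eps_{m+1}K_{n'}\|g\|\,r_{k+1}(x)$. By \eqref{eq:eps} and the inequalities $K_m\geq K_{n'}\geq K_n$, the term of index $m$ is at most $C_p2^{-m}K_n^{-2}\|g\|\,r_{k+1}(x)$. Summing over $m$ proves \eqref{eq:tail}.
	
	Each $g\in\cI$ belongs to $\cI_n$ for all large $n$. Hence, by \eqref{eq:tail} and sequential completeness, the formula
	\[
	T_gx:=\sum_{m\geq0}\pair{x}{gf_m}v_m \qquad (g\in\cI)
	\]
	defines an operator on $X$. For an arbitrary $g\in\cP$ let $T_g:=g(1)I+T_{g-g(1)}$. Then $\pair{T_gx}{f}=\pair{x}{gf}$ for all $f,g\in\cP$. As the form separates points, $g\mapsto T_g$ is a unital algebra homomorphism. Thus $T:=T_t$ is invertible and $T_g=g(T)$.
	
	\medskip
	\textit{Step 3: the powers of $T$.} Let $p$ and $k$ be as above, let $n=3j\geq k$, and let $g$ be one of the two polynomials
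	\[
	t^{d_n}\Pi_n=t^{2d_n}-q_j \quad\text{ and }\quad t^{-d_n}\Pi_n=1-t^{-2d_n}q_j.
	\]
	Then $g\in\cI_n$ and $\|g\|\leq K_n$. For $m<2d_n$ we have $t^{\pm d_n}f_m\in V_{4d_n}\subset V_{L_n}$, so \eqref{eq:start} gives $|\pair{x}{gf_m}|\leq\eps_{2d_n}K_n^2\,r_1(x)$. Together with \eqref{eq:eps2} and \eqref{eq:tail}, this yields
	\begin{equation}\label{eq:powers}
		p(g(T)x)\leq2C_p\tau_n\,r_{k+1}(x) \quad\text{ for all } x\in X.
	\end{equation}
	The point is that the seminorm $r_{k+1}$ does not depend on $n$, while $\tau_n\to0$.
	
	Let $\mathcal{C}_+$ and $\mathcal{C}_-$ be the closures of $\{T^n : n\geq0\}$ and $\{T^{-n} : n\geq0\}$ for the topology of uniform convergence on bounded sets. Fix $q\in\mathcal{Q}$ and $a\in\ZZ$. By \eqref{eq:powers}, we have $T^{2d_{3j}+a}\to T^aq(T)$ as $j\to\infty$ along the indices with $q_j=q$. Every Laurent polynomial with value $1$ at $t=1$ is a limit of polynomials $t^aq$, with $a$ fixed and $q\in\mathcal{Q}$ of bounded degree. So $\mathcal{C}_+$ contains $I+g(T)$ for all $g\in\cI$. Along the indices with $q_j=1$, the estimate \eqref{eq:powers} also gives $T^{a-2d_{3j}}\to T^a$, whence $\mathcal{C}_+\subset\mathcal{C}_-$. We have shown that
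	\begin{equation}\label{eq:closure}
		I+g(T)\in\mathcal{C}_+\cap\mathcal{C}_- \quad\text{ for every } g\in\cI.
	\end{equation}
	
	\medskip
	\textit{Step 4: if $x\in X$ and $0\neq x^*\in X^*$ satisfy $x^*(g(T)x)=0$ for all $g\in\cI$, then $x=0$.} Let $p:=|x^*|$ and $k:=k(p)$. By (G1) there is $m_0$ with $c:=|x^*(v_{m_0})|>0$. Fix $f\in\cP$. There are arbitrarily large integers $n=3j+1\geq k$ such that $\beta_j=k+1$, $2d_n>m_0$ and $f\in\cP_{d_n}$. For such an $n$ put
	\[
	h:=\sum_{m<2d_n}x^*(v_m)f_m\in\cP_{d_n}, \quad\text{ so that }\quad \|h\|\geq c.
	\]
	All the indices in $I_n\cup I_{n+1}$ have level greater than $k$, so $x^*(v_m)=0$ for them. Therefore every $g\in\cI_{n+2}$ satisfies
	\[
	0=x^*(g(T)x)=\pair{x}{gh}+\sum_{m\geq2d_{n+2}}\pair{x}{gf_m}\,x^*(v_m),
	\]
	and \eqref{eq:tail} gives $|\pair{x}{gh}|\leq C_p\tau_nK_n^{-2}\|g\|\,r_{k+1}(x)$.
	
	Now write $f=gh+\Pi_nu+\Pi_{n+1}u'$ as in Proposition~\ref{Pro:Bezout}. Then $g\in\cI_{n+2}$ and $\|g\|\leq K_n\|f\|/c$. Moreover $u,u'\in V_{2d_n+3}\subset V_{L_n}\subset V_{L_{n+1}}$ and $b_n=b_{n+1}=k+1$, so \eqref{eq:start} and \eqref{eq:eps2} give
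	\[
	|\pair{x}{\Pi_nu}|+|\pair{x}{\Pi_{n+1}u'}|\leq\eps_{2d_n}K_n\|f\|\,r_{k+1}(x)\leq\tau_n\|f\|\,r_{k+1}(x).
	\]
	Altogether,
	\[
	|\pair{x}{f}|\leq(C_p/c+1)\,\tau_n\|f\|\,r_{k+1}(x).
	\]
	Letting $n\to\infty$ we get $\pair{x}{f}=0$. As $f$ was arbitrary, $x=0$.
	
	\medskip
	\textit{Step 5: conclusion.} Let $x\neq0$. By Step~4 and the Hahn--Banach theorem, the subspace $\{g(T)x : g\in\cI\}$ is dense. By \eqref{eq:closure}, its translate by $x$ lies in the closure of the orbit of $x$ under $T$, and also under $T^{-1}$. Both orbits are thus dense.
	
	Suppose that $X$ is reflexive and let $0\neq x^*\in X^*$. By Step~4, no non-zero vector of $X$ annihilates the subspace $\{g(T^*)x^* : g\in\cI\}$, which is therefore strongly dense. Since \eqref{eq:closure} refers to uniform convergence on bounded sets, the translate of this subspace by $x^*$ lies in the strong closure of the orbit of $x^*$ under $T^*$, and also under its inverse.
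\end{proof}

\section{Existence of expansive operators on separable Fr\'echet spaces}

The aim of this section is to decide when Theorem~\ref{The:graded} applies to a Fr\'echet space $X$. We fix an increasing sequence of seminorms $(p_k)_{k\geq1}$ defining its topology, and we write $N_0:=X$ and $N_k:=\ker p_k$. Graded systems are obtained by adapting the classical construction of Markushevich bases to these kernels.

\begin{prop}\label{Pro:system}
	If $X$ is separable and $N_{k-1}/N_k$ is infinite-dimensional for every $k\geq1$, then $X$ has a graded system.
\end{prop}
\begin{proof}
	Call a finite biorthogonal family $(e_i,e_i^*)$ with levels $\ell(i)$ \textit{admissible} if, for each $i$, the vector $e_i$ belongs to $N_{\ell(i)-1}$ and the functional $e_i^*$ is $p_{\ell(i)}$-continuous. Given such a family, let $Px:=\sum_ie_i^*(x)e_i$. We describe two ways of enlarging it.
	\begin{enumerate}[label=\arabic*.]
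		\item Let $y\in X$ and $e:=y-Py$. If $e=0$ we do nothing. Otherwise take $k$ with $e\in N_{k-1}\setminus N_k$. We have $e\notin F:=\lspan\{e_i\}+N_k$. Indeed, suppose that $e=\sum_ic_ie_i+z$ with $z\in N_k$. Applying $e_i^*$ gives $c_i=0$ when $\ell(i)\leq k$, while $e_i\in N_k$ when $\ell(i)>k$. Thus $e\in N_k$, a contradiction. Since $F/N_k$ is finite-dimensional, there is a $p_k$-continuous functional $e^*$ vanishing on $F$ with $e^*(e)=1$, and we add $(e,e^*)$ with level $k$. In both cases $y$ now lies in the span of the vectors of the family.
		
		\item Let $k\geq1$ and let $y^*$ be a $p_k$-continuous functional. Then
		\[
		e^*:=y^*-y^*\circ P=y^*-\sum_{\ell(i)\leq k}y^*(e_i)e_i^*
		\]
		is $p_k$-continuous and vanishes at each $e_i$. If it vanishes on $N_{k-1}$ we do nothing. Otherwise take $z\in N_{k-1}$ with $e^*(z)=1$ and put $e:=z-Pz$. As $Pz$ only involves vectors of level at least $k$, we have $e\in N_{k-1}$, and we add $(e,e^*)$ with level $k$. In both cases $y^*$ now coincides on $N_{k-1}$ with a linear combination of the functionals of level $k$.
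	\end{enumerate}
	Both operations preserve admissibility. Starting from the empty family, we perform a sequence of them. We apply the first one to each term of a dense sequence in $X$. For every $k$, we apply the second one to each member of a countable set of $p_k$-continuous functionals separating the points of the separable normed space $(X/N_k,p_k)$.
	
	In the resulting system the vectors span a dense subspace, and the functionals of level $k$ separate the points of $N_{k-1}/N_k$. Hence each level is infinite and (G1) holds. After rescaling the pairs we have $|e_i^*|\leq p_{\ell(i)}$. Since $X$ is metrizable, we can choose $0<\gamma_i\leq1$ so that the whole family $(\gamma_ie_i)$ is bounded. This gives (G2), and (G3) holds because $e_i\in N_{\ell(i)-1}$.
\end{proof}

We also need the following result of Menet \cite[Theorem~2.1 and the remark after it]{Me18}. If $X$ has no continuous norm, then $N_{k-1}/N_k$ is finite-dimensional for all large $k$ if and only if $X$ is isomorphic to $Y\oplus\omega$ for some Fr\'echet space $Y$ with a continuous norm (possibly $Y=\{0\}$). In that case, every operator on $X$ has a non-trivial closed invariant subspace.

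\begin{theorem}\label{The:main}
	For a separable Fr\'echet space $X$ without continuous norm, the following assertions are equivalent:
	\begin{enumerate}[label={\rm(\roman*)}]
		\item $X$ is not isomorphic to $Y\oplus\omega$ for any Fr\'echet space $Y$ with a continuous norm;
		
		\item some operator on $X$ has no non-trivial closed invariant subset;
		
		\item there is an invertible operator $T$ on $X$ such that every non-zero vector is hypercyclic for $T$ and for $T^{-1}$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	Clearly (iii) implies (ii), and (ii) implies (i) by Menet's result. If (i) holds, then $N_{k-1}/N_k$ is infinite-dimensional for infinitely many $k$, and we may assume that this happens for all $k$ by passing to a subsequence of the seminorms. Proposition~\ref{Pro:system} and Theorem~\ref{The:graded} then give (iii).
\end{proof}

A non-separable space has no dense orbit, so Theorem~\ref{The:main} decides the invariant subset problem for every Fr\'echet space without continuous norm. Returning to Question~\ref{Q:AB}, we obtain:

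\begin{theorem}\label{The:expansive}
	Let $X$ be a separable Fr\'echet space that is not isomorphic to $Y\oplus\omega$ for any Fr\'echet space $Y$ with a continuous norm. Then $X$ carries an invertible positively expansive, and hence expansive, operator.
\end{theorem}
\begin{proof}
	If $X$ has a continuous norm, take $2I$. Otherwise take the operator of Theorem~\ref{The:main}(iii). A dense orbit is unbounded for every non-zero continuous seminorm, so \eqref{eq:exp} holds.
\end{proof}

These results cover many classical spaces, and also some non-metrizable ones:

\begin{corollary}
	Let $\Omega\subset\RR^d$ be open and non-empty. Each of the following spaces carries an invertible operator such that every non-zero vector is hypercyclic for it and for its inverse:
	\begin{enumerate}[label=$\bullet$]
		\item $\prod_{k\geq1}X_k$, where the $X_k$ are arbitrary separable infinite-dimensional Banach spaces;
		
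		\item $C^r(\Omega)$ for $0\leq r\leq\infty$, and $L^p_{\mathrm{loc}}(\Omega)$ for $1\leq p<\infty$;
		
		\item the space $\mathcal{D}(\Omega)$ of test functions and the space $\mathcal{D}'(\Omega)$ of distributions.
	\end{enumerate}
\end{corollary}
\begin{proof}
	In the first two cases the usual seminorms satisfy the hypothesis of Proposition~\ref{Pro:system}. By the Valdivia--Vogt representation \cite{Vogt}, the complete reflexive space $\mathcal{D}'(\Omega)$ is isomorphic to $(s')^{\NN}$, where $s'$ is the strong dual of $s$. Let $u_{k,i}$ be the $i$-th unit vector of the $k$-th factor and $u_{k,i}^*$ its coordinate functional. The pairs $(2^iu_{k,i},2^{-i}u_{k,i}^*)$, with level $k$ and $\gamma_{k,i}=2^{-i}$, form a graded system. Theorem~\ref{The:graded} thus applies to $\mathcal{D}'(\Omega)$ and to its strong dual $\mathcal{D}(\Omega)$.
\end{proof}

\section{Non-existence of expansive operators and of operators with shadowing}

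We now consider the spaces left aside by Theorem~\ref{The:expansive}. Let $\alpha=(\alpha_m)_{m\geq1}$ be a non-decreasing unbounded sequence of positive numbers. The power series spaces $\Lambda_\infty(\alpha)$ and $\Lambda_0(\alpha)$ consist of the scalar sequences $y$ such that
\[
|y|_k:=\sum_{m\geq1}|y_m|\,e^{\rho_k\alpha_m}<\infty \quad\text{ for all } k\geq1,
\]
where $\rho_k=k$ and $\rho_k=-1/k$, respectively. They are Fr\'echet--Montel spaces with a continuous norm, and we denote their unit vectors by $u_m$. We call $\alpha$ \textit{unstable} if $\alpha_{m+1}/\alpha_m\to\infty$. In that case $m=o(\alpha_m)$ and both spaces are nuclear. The following rigidity property is familiar in the structure theory of nuclear spaces, and we include its short proof.

\begin{prop}\label{Pro:diagonal}
	Let $\alpha$ be unstable and let $A$ be an operator on $\Lambda_\infty(\alpha)$ or $\Lambda_0(\alpha)$. Then $A=D+K$, where $D$ is diagonal and there are $k_0\in\NN$ and constants $C_k\geq1$ such that $|Ky|_k\leq C_k|y|_{k_0}$ for all $y$ and $k$. In particular, $K$ is compact.
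\end{prop}
\begin{proof}
	Choose $\sigma:\NN\to\NN$ such that $|Ay|_k=O(|y|_{\sigma(k)})$ for each $k$, and put $k_0:=\sigma(1)+1$. Fix $k$ and write $(a_{im})$ for the matrix of $A$. For $m\geq2$,
	\begin{align*}
		\sum_{i<m}|a_{im}|e^{\rho_k\alpha_i}&\leq e^{(\rho_k-\rho_1)\alpha_{m-1}}|Au_m|_1=O\big(e^{(\rho_k-\rho_1)\alpha_{m-1}+\rho_{\sigma(1)}\alpha_m}\big),\\
		\sum_{i>m}|a_{im}|e^{\rho_k\alpha_i}&\leq e^{(\rho_k-\rho_{k+1})\alpha_{m+1}}|Au_m|_{k+1}=O\big(e^{(\rho_k-\rho_{k+1})\alpha_{m+1}+\rho_{\sigma(k+1)}\alpha_m}\big).
	\end{align*}
	As $\alpha$ is unstable, both bounds are $O(e^{\rho_{k_0}\alpha_m})=O(|u_m|_{k_0})$. Since the norms are weighted $\ell^1$-norms, the off-diagonal part $K$ of $A$ satisfies the required estimates.
\end{proof}

In the next theorem, part (a) uses the shift of \cite[Theorem~3.2]{LM}. Part (b) combines the stabilization of dimensions used in \cite{LM} with the dual point of view of \cite{WW} and an index argument.

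\begin{theorem}\label{The:power}
	\leavevmode
	\begin{enumerate}[label={\rm(\alph*)}]
		\item If $\sup_m\alpha_{m+1}/\alpha_m<\infty$, then $\Lambda_\infty(\alpha)\oplus\omega$ carries an invertible positively expansive operator.
		
		\item If $\alpha$ is unstable and $\Lambda$ is $\Lambda_\infty(\alpha)$ or $\Lambda_0(\alpha)$, then $\Lambda\oplus\omega$ carries neither an expansive nor a positively expansive operator.
	\end{enumerate}
\end{theorem}
\begin{proof}
	(a) The forward and backward shifts are continuous on $\Lambda_\infty(\alpha)$, so
	\[
	T(y,w):=\big((w_1,2y_1,2y_2,\dots),(w_2,w_3,\dots)\big)
	\]
	is an invertible operator. Each non-zero vector has a forward iterate $(y,w)$ with some $y_m\neq0$, and the first component of $T^n(y,w)$ then has $|\cdot|_1$-norm at least $2^n|y_m|$.
	
	\smallskip
	(b) Since \eqref{eq:exp} passes to complexifications, we may assume that $\KK=\CC$. Suppose that an operator $T$ on $X:=\Lambda\oplus\omega$ satisfies \eqref{eq:exp} for a seminorm $p$. We treat both notions at once: in the positively expansive case, the index $a$ below is always $0$. We shall reach a contradiction by finding an eigenvalue of modulus one.
	
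	Let $S:=T^*$ act on $X^*=\Lambda^*\oplus\varphi$, where $\varphi$ is the space of finitely supported sequences. Every linear form on $\varphi$ is given by an element of $\omega$. Choose $W_0=\Lambda^*\oplus E$, with $E\subset\varphi$ finite-dimensional, such that $p$ vanishes on $W_0^\perp$, and put
	\[
	W_{a,b}:=\sum_{i=a}^bS^iW_0 \quad\text{ and }\quad W_n:=W_{0,n}.
	\]
	The spaces $W_{a,b}$ with $a\leq0\leq b$ cover $X^*$. Otherwise their union would be annihilated by a non-zero vector of $\omega$, whose orbit would lie in $\ker p$.
	
	As $\Lambda$ has a continuous norm, the component $\omega\to\Lambda$ of $T$ depends on finitely many coordinates. Hence $W_1/W_0$ is finite-dimensional. The maps $W_n/W_{n-1}\to W_{n+1}/W_n$ induced by $S$ are onto, so they are bijective for large $n$. In the invertible case the same applies to $S^{-1}$, and we can translate by powers of $S$. Thus there is $N\geq1$ such that, whenever $b-a\geq N$,
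	\begin{align}
		\phi,\,S\phi\in W_{a,b}\ &\Longrightarrow\ \phi\in W_{a,b-1},\label{eq:up}\\
		\phi,\,S^{-1}\phi\in W_{a,b}\ &\Longrightarrow\ \phi\in W_{a+1,b} \quad\text{ (in the invertible case)}.\label{eq:down}
	\end{align}
	Since $\Lambda^*$ has infinite codimension in $X^*$, we may assume that $W_{N+1}\neq W_N$, after replacing $T$ by $T^{-1}$ if necessary in the invertible case. We claim that
	\begin{equation}\label{eq:intersection}
		(S-\lambda)X^*\cap W_{N+1}=(S-\lambda)W_N \quad\text{ for every } \lambda\neq0.
	\end{equation}
	Indeed, let $\phi\in W_{a,b}$, with $a\leq0$ and $b\geq N$, satisfy $(S-\lambda)\phi\in W_{N+1}$. If $b>N$, then $S\phi\in W_{a,b}$ and \eqref{eq:up} allows us to decrease $b$. If $b=N$ and $a<0$, then $\lambda\phi\in W_{a+1,N+1}$, so $S^{-1}\phi\in W_{a,N}$ and \eqref{eq:down} allows us to increase $a$. We end up with $\phi\in W_N$, which proves \eqref{eq:intersection}.
	
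	Apply Proposition~\ref{Pro:diagonal} to the component $\Lambda\to\Lambda$ of $T$, and let $(a_m)$ be the entries of its diagonal part $D$. By the Borel--Cantelli lemma there is $\lambda$ with $|\lambda|=1$ and $\inf_mm^2|a_m-\lambda|>0$. As $\log m=o(\alpha_m)$, the operator $D-\lambda$ is invertible on $\Lambda$. Take finite-dimensional subspaces $G\subsetneq G'$ of $\omega$ complementing $W_N^\perp$ and $W_{N+1}^\perp$ in $\omega$, and let $P$ be the projection of $X$ onto $\Lambda\oplus G$ along $W_N^\perp$. Consider
	\[
	L:=P(T-\lambda):\Lambda\oplus G'\longrightarrow\Lambda\oplus G.
	\]
	Its restriction to $\Lambda\oplus G$ is a compact perturbation of the invertible operator $(D-\lambda)\oplus I$. By the Riesz theory of compact operators on locally convex spaces \cite[Chapter~VIII]{RR}, this restriction is surjective if it is injective. Since $G\neq G'$, it follows that $Lz=0$ for some non-zero $z\in\Lambda\oplus G'$.
	
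	The vector $z$ annihilates $(S-\lambda)W_N$ but not $W_{N+1}$. By \eqref{eq:intersection}, there is a linear form on $X^*$ that agrees with $z$ on $W_{N+1}$ and vanishes on $(S-\lambda)X^*$. It is given by a vector of $\Lambda$ on $\Lambda^*$ and by a vector of $\omega$ on $\varphi$, and hence by a non-zero vector $x\in X$. Then $Tx=\lambda x$, which contradicts \eqref{eq:exp}.
\end{proof}

In particular, if $\alpha_{m+1}/\alpha_m$ converges in $[1,\infty]$, then $\Lambda_\infty(\alpha)\oplus\omega$ carries an expansive operator if and only if the limit is finite. For instance, $s\oplus\omega$ and $H(\CC)\oplus\omega$ do, while $\Lambda_\infty(m!)\oplus\omega$ does not. Unstable spaces of finite type also answer the first part of Question~\ref{Q:AB}:

\begin{theorem}\label{The:shadowing}
	If $\alpha$ is unstable, then no invertible operator on the nuclear Fr\'echet space $\Lambda_0(\alpha)$ has the shadowing property.
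\end{theorem}
\begin{proof}
	Let $T$ be invertible. Write $T=D+K$ and $T^{-1}=D'+K'$ as in Proposition~\ref{Pro:diagonal}, with diagonal entries $(a_m)$ and $(a_m')$, and let $k_0$ and $C_k$ be associated with $K$. The $m$-th coordinate of $Ky$ has modulus at most $\theta_m|y|_{k_0}$, where
	\[
	\theta_m:=\inf_kC_ke^{\alpha_m/k}=e^{o(\alpha_m)}.
	\]
	Since the sequence $(u_m)$ is bounded, $|a_m|$ and $|a_m'|$ are $O(e^{\alpha_m/k})$ for every $k$. The diagonal operator $I-DD'=DK'+KT^{-1}$ maps a neighbourhood of $0$ to a bounded set, which forces $a_ma_m'\to1$. Hence $a_m\neq0$ for large $m$ and $\log|a_m|=o(\alpha_m)$. Choose positive integers $n_m\to\infty$ with $n_m(1+|\log|a_m||)=o(\alpha_m)$.
	
	Suppose that $T$ has the shadowing property. Subtracting the shadowing orbit from a pseudo-orbit, we find $j\in\NN$ and $\delta>0$ with the following property: for every sequence $(z_n)_{n\in\ZZ}$ with $|z_n|_j\leq\delta$, there is a sequence $(y_n)_{n\in\ZZ}$ in $\Lambda_0(\alpha)$ with
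	\[
	y_{n+1}=Ty_n+z_n \quad\text{ and }\quad |y_n|_{k_0}\leq1 \quad\text{ for all } n\in\ZZ.
	\]
	Let $R_m:=\delta2^{-m}e^{\alpha_m/j}$, and fix $m_0$ such that $a_m\neq0$ and $R_m\geq2\theta_m$ for $m\geq m_0$. Let $J_m$ be the set of integers $n\geq0$ if $|a_m|\geq1$, and the set of integers $n<0$ otherwise. Define the coordinates of $z_n$ by
	\[
	z_{n,m}:=R_m\Big(\frac{a_m}{|a_m|}\Big)^{n+1} \quad\text{ if } m\geq m_0,\ n\in J_m \text{ and } |n|\geq n_m,
	\]
	and $z_{n,m}:=0$ otherwise. Each $z_n$ is finitely supported and $|z_n|_j\leq\delta$. For the corresponding sequence $(y_n)$ and for $m\geq m_0$ we have
	\[
	a_m^{-n-1}y_{n+1,m}-a_m^{-n}y_{n,m}=a_m^{-n-1}(z_{n,m}+\xi_{n,m}), \quad\text{ where } |\xi_{n,m}|\leq\theta_m.
	\]
	For $n\in J_m$, the real part of the right-hand side is at least $\frac12R_m|a_m|^{-n-1}$ if $|n|\geq n_m$, and at least $-\theta_m$ otherwise. We sum over $n\in J_m$. Since $(y_{n,m})_{n\in\ZZ}$ is bounded, the case $|a_m|=1$ is impossible, and in the other cases the left-hand sides add up to $\pm y_{0,m}$. Therefore
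	\[
	|y_{0,m}|\geq\tfrac12R_m\,e^{-(n_m+1)|\log|a_m||}-n_m\theta_m=e^{(1/j+o(1))\alpha_m} \quad\text{ as } m\to\infty.
	\]
	This gives $|y_0|_{2j}=\infty$, a contradiction.
\end{proof}

Among separable spaces, Theorem~\ref{The:expansive} reduces the existence of expansive operators to the sums $Y\oplus\omega$ considered in \cite{LM}. Even for power series spaces, our results leave room for irregular exponents:

\begin{pbm}
	Determine all the sequences $\alpha$ for which $\Lambda_\infty(\alpha)\oplus\omega$ or $\Lambda_0(\alpha)\oplus\omega$ carries an expansive operator, and all those for which $\Lambda_0(\alpha)$ carries an operator with the shadowing property.
\end{pbm}

By Theorems~\ref{The:power} and~\ref{The:shadowing}, the condition $\liminf_m\alpha_{m+1}/\alpha_m<\infty$ is necessary in each case.

\begin{thebibliography}{99}

\bibitem{BCDFP} N.~C. Bernardes Jr., B.~M. Caraballo, U.~B. Darji, V.~V. F\'avaro, and A.~Peris, \textit{Generalized hyperbolicity, stability and expansivity for operators on locally convex spaces}, J. Funct. Anal. \textbf{288} (2025), 110696.

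\bibitem{Go} M.~Goli\'nski, \textit{Operator on the space of rapidly decreasing functions with all non-zero vectors hypercyclic}, Adv. Math. \textbf{244} (2013), 663--677.

\bibitem{GP} M.~Goli\'nski and A.~Przestacki, \textit{The invariant subspace problem for the space of smooth functions on the real line}, J. Math. Anal. Appl. \textbf{482} (2020), 123565.

\bibitem{GR} S.~Grivaux and M.~Roginskaya, \textit{A general approach to Read's type constructions of operators without non-trivial invariant closed subspaces}, Proc. Lond. Math. Soc. \textbf{109} (2014), 596--652.

\bibitem{LM} A.~L\'opez-Mart\'inez and Q.~Menet, \textit{Expansive operators on Fr\'echet spaces without continuous norm}, arXiv:2610.19954 (2026).

\bibitem{Me18} Q.~Menet, \textit{Invariant subspaces for non-normable Fr\'echet spaces}, Adv. Math. \textbf{339} (2018), 495--539.

\bibitem{Me21} Q.~Menet, \textit{Invariant subspaces for Fr\'echet spaces without continuous norm}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3379--3393.

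\bibitem{Read} C.~J. Read, \textit{The invariant subspace problem for a class of Banach spaces, 2: hypercyclic operators}, Israel J. Math. \textbf{63} (1988), 1--40.

\bibitem{RR} A.~P. Robertson and W.~Robertson, \textit{Topological Vector Spaces}, 2nd ed., Cambridge University Press, 1973.

\bibitem{Vogt} D.~Vogt, \textit{Sequence space representations of spaces of test functions and distributions}, in: Functional Analysis, Holomorphy, and Approximation Theory, Lecture Notes in Pure and Appl. Math. \textbf{83}, Dekker, 1983, 405--443.

\bibitem{WW} X.~Wu and G.~Wang, \textit{Shadowing and metric expansivity on Fr\'echet spaces}, arXiv:2607.28705 (2026).

\end{thebibliography}

\end{document}
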